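\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,amscd}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ad{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}

\title[Answers to Lusztig's questions on the category $\sC_k$]
{Category $\sC_k$ of multi-loop algebra representations: Answers to the four questions of G. Lusztig}
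\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
Lusztig posed four questions on a category $\sC_k$ of modules over a $k$-fold loop algebra, proposed as a characteristic zero model for modular representations. We answer all four, for every simple Lie algebra, every prime and every $k\geq 2$. The standard modules have a unique irreducible quotient, and they lie in $\sC_k$; the latter reverses a conclusion of Kumar. However, their composition multiplicities are not the predicted ones, and $\sC_k$ has no rigid monoidal structure.

\section{Introduction}

Let $G$ be a simply-connected simple algebraic group in characteristic $p>0$, with set of dominant weights $X_+$. The classes $E^0_\lambda$ $(\lambda\in X_+)$ of the Weyl modules are a basis of the Grothendieck group of finite dimensional $G$-modules. Let $E^1_\lambda=\sum_\mu\mathcal P_{\mu,\lambda}E^0_\mu$ be the class having the character of the irreducible module of highest weight $\lambda$ of the quantum group at a $p$-th root of unity. Expand $\lambda=\sum_{r\geq0}p^r\lambda_r$ with $\lambda_r$ restricted, and put $\lambda_{<j}:=\sum_{r<j}p^r\lambda_r$ and $\lambda^{(j)}:=p^{-j}(\lambda-\lambda_{<j})$. Lusztig \cite{Lu1} defined further bases $\{E^j_\lambda\}_{\lambda\in X_+}$ by the recursion
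\begin{equation}\label{eq:rec}
E^{j+1}_\lambda=\sum_{\mu\in X_+}\mathcal P_{\mu,\lambda^{(j)}}\,E^j_{\lambda_{<j}+p^j\mu}\qquad(j\geq0).
\end{equation}
For $p$ very large, the sequence $E^0_\lambda,E^1_\lambda,\dots$ stabilizes at the class of the simple $G$-module of highest weight $\lambda$.

In \cite{Lu2} he proposed to realize these bases through multi-loop algebras. We follow the formulation in \cite{Ku}. Let $\fg$ be the complex simple Lie algebra of the type of $G$, with highest root $\theta$, dual Coxeter number $h^\vee$, and invariant form such that $\langle\theta,\theta\rangle=2$. Set
$$\tg_k:=\bigl(\fg\otimes\C[t_1^{\pm1},\dots,t_k^{\pm1}]\bigr)\oplus\C c_1\oplus\dots\oplus\C c_k .$$
Here the $c_i$ are central and, writing $x(\bn):=x\otimes t_1^{n_1}\cdots t_k^{n_k}$,
$$[x(\bn),y(\bm)]=[x,y](\bn+\bm)+\delta_{\bn+\bm,0}\,\langle x,y\rangle\sum_i n_ic_i .$$
Let $\tg_k^+$ be the span of the $c_i$ and the $x(\bn)$ with $n_k\geq0$. A $\tg_{k-1}$-module $M$ becomes a $\tg_k^+$-module if the $x(\bn)$ with $n_k>0$ act by zero and $c_k$ acts by a chosen scalar. Put
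$$\Ind^k_{k-1}(M):=U(\tg_k)\otimes_{U(\tg_k^+)}M .$$
Unless we say otherwise, $c_i$ acts on every module by $-p^i-h^\vee$. Let $\sE^0_{\lambda,0}=V(\lambda)$ be the irreducible $\fg$-module of highest weight $\lambda\in X_+$, and let
$$\sE^{k'}_{\lambda,k}:=\Ind^k_{k-1}(\sE^{k'}_{\lambda,k-1})\qquad(0\leq k'<k).$$
The remaining module $\sE^k_{\lambda,k}$ is defined by the first of Lusztig's questions.

\vskip1ex\noindent
{\bf Question $Q_1$:} {\it Does the $\tg_k$-module $\sE^0_{\lambda,k}$ have exactly one irreducible quotient $\sE^k_{\lambda,k}$?}
\vskip1ex

Granting this, let $\sC_k$ be the category of $\tg_k$-modules of finite length (with the above action of the $c_i$) whose composition factors are among the $\sE^k_{\lambda,k}$.

\vskip1ex\noindent
{\bf Question $Q_2$:} {\it Are all the $\sE^{k'}_{\lambda,k}$ objects of $\sC_k$?}

\vskip1ex\noindent
{\bf Question $Q_3$:} {\it For $0\leq k'\leq k$, is the multiplicity $[\sE^{k'}_{\lambda,k}:\sE^k_{\mu,k}]$ equal to the coefficient of $E^k_\mu$ in $E^{k'}_\lambda$?}

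\vskip1ex\noindent
{\bf Question $Q_4$:} {\it Is $\sC_k$ a rigid braided monoidal category?}
\vskip1ex

The case $k=1$ is the subject of the Kazhdan--Lusztig theory \cite{KL}. For $k\geq2$, Kumar \cite{Ku} proved the analogue of $Q_1$ for the Lie algebra obtained by adjoining $k$ derivations, and left $Q_1$ itself open. His main result says that $\sE^{k-1}_{\lambda,k}$ does not lie in $\sC_k$ unless it is irreducible. From this he concluded that $Q_2$ has a negative answer, so that $Q_3$ is not meaningful. This conclusion requires a reducible $\sE^{k-1}_{\lambda,k}$, and we show that there is none.

Call a $\tg_j$-module {\it smooth} if each of its vectors is killed by all the $x(\bn)$ with $n_j$ large enough. Our first result is the following (cf.\ Theorem \ref{thm:sub}).

\begin{theorem}\label{thm:A}
Let $k\geq2$ and let $M$ be a smooth $\tg_{k-1}$-module on which the $c_i$ act by arbitrary scalars, that of $c_{k-1}$ being nonzero. Then, for any value of $c_k$, the map $N\mapsto\Ind^k_{k-1}(N)$ is a bijection from the submodules of $M$ onto the submodules of $\Ind^k_{k-1}(M)$.
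\end{theorem}

Statements of this kind are familiar for imaginary Verma modules and their generalizations. See \cite{Fu,FK2} for affine algebras and \cite{FK1,CF} for toroidal algebras; the idea of testing a vector against root vectors of very large degree comes from this subject. The closest result known to us is due to Jing--Wang \cite[\S4]{JW}. They treat Verma modules for $\fg=\mathfrak{sl}_2$, $k=2$ and $c_2=0$, with derivations adjoined, and show that a nonzero submodule meets the affine Verma module.

Theorem \ref{thm:A} settles the first three questions (cf.\ Corollary \ref{cor:Q12} and Proposition \ref{prop:Q3}).

\begin{corollary}
For any $\fg$, any $p$ and any $k\geq2$, Questions $Q_1$ and $Q_2$ have a positive answer. Moreover,
$$\sE^1_{\lambda,k}=\sE^2_{\lambda,k}=\dots=\sE^k_{\lambda,k}\qquad\text{and}\qquad[\sE^0_{\lambda,k}:\sE^k_{\mu,k}]=[\sE^0_{\lambda,1}:\sE^1_{\mu,1}].$$
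Question $Q_3$ has a negative answer: the equality fails, for some $\lambda$ and $\mu$, for each $k'$ with $1\leq k'<k$.
\end{corollary}

In fact, induction embeds $\sC_1$ in $\sC_k$ as a full subcategory containing all the irreducible objects. One might therefore expect $Q_4$ to follow from the case $k=1$. But $\sC_k$ has many more extensions than $\sC_1$, and they lead to our main result (cf.\ Theorem \ref{thm:Q4}). As usual, tensor products on $\C$-linear categories are understood to be $\C$-bilinear on morphisms.

\begin{theorem}\label{thm:B}
For any $\fg$, any $p$ and any $k\geq2$, the category $\sC_k$ admits no rigid monoidal structure, braided or not. Thus, Question $Q_4$ has a negative answer.
\end{theorem}

Nothing is assumed here about the form of the tensor product or about the unit object. For the proof, we multiply primary fields of the affine algebra by arbitrary power series to get uncountable dimensional families of extensions in $\sC_k$. We then show that rigidity would force a certain solution of the Knizhnik--Zamolodchikov equation to be a rational function, which it is not.

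\section{Questions $Q_1$ and $Q_2$ for multi-loop algebras}

\begin{definition}
Let $\delta_1,\dots,\delta_k$ be the standard basis of $\Z^k$, and let $\{e_a\}$, $\{e^a\}$ be dual bases of $\fg$. Write $\fg(\bn):=\{x(\bn):x\in\fg\}$, and let $\fn_k^\pm$ be the sum of the $\fg(\bn)$ with $\pm n_k>0$. Then
$$\Ind^k_{k-1}(M)=U(\fn_k^-)\otimes M .$$
We grade this space by placing $M$ in degree $0$ and $\fg(\bn)$ in degree $-n_k$. All the degrees are nonnegative, so the module is smooth. The functor $\Ind^k_{k-1}$ is exact. For $j\leq k$, let $\Ind^k_j$ be the composite of the functors from $\tg_j$-modules to $\tg_k$-modules.

Let $\fm$ be a Lie subalgebra of $\tg_k$ which is a sum of some of the $\fg(\bn)$. With respect to the PBW filtration, a nonzero $v\in U(\fm)\otimes M$ has an {\it order} $d$ and a nonzero {\it symbol} $\sigma\in S^d(\fm)\otimes M$. Let $\partial_{a,\bn}$ be the partial derivative in the variable $e_a(\bn)$. Since $\fg$ has trivial center,
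\begin{equation}\label{eq:symbol}
\sum_a[y,e_a]\otimes\partial_{a,\bn}\sigma=0\ \text{ for all $y\in\fg$ and all $\bn$}\quad\Longrightarrow\quad d=0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:indep}
Let $j\geq1$ and let $M$ be a smooth $\tg_j$-module on which $c_i$ acts by a scalar $\ell_i$, with $\ell_j\neq0$. Take finitely many $x_s\in\fg$, $\bn_s\in\Z^j$ and $m_s\in M$ such that
$$\sum_sx_s(\bn_s-N\delta_j)\,m_s=0\qquad\text{for all large }N .$$
Then $\sum_{s:\,\bn_s=\bn}x_s\otimes m_s=0$ in $\fg\otimes M$, for every $\bn\in\Z^j$.
\end{lemma}

\begin{proof}
Apply $y(N\delta_j-\bn)$, where $y\in\fg$. For large $N$ this element kills each $m_s$, and we get
$$\sum_s[y,x_s](\bn_s-\bn)\,m_s+\Bigl(N\ell_j-\sum_in_i\ell_i\Bigr)\sum_{s:\,\bn_s=\bn}\langle y,x_s\rangle\,m_s=0 .$$
The first sum does not depend on $N$. Hence the coefficient of $N$ vanishes, for every $y$.
\end{proof}

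\begin{proposition}\label{prop:sing}
Under the hypotheses of Theorem \ref{thm:A}, any vector of $\Ind^k_{k-1}(M)$ killed by $\fn_k^+$ lies in $M$.
\end{proposition}

\begin{proof}
Assume that $\fn_k^+v=0$, where $v$ has order $d\geq1$ and symbol $\sigma$. Write $v$ as a finite sum of terms $X_1\cdots X_j\otimes m$ with $j\leq d$, each $X_i$ being a basis element $e_a(\bn)$ of $\fn_k^-$. Choose $N_0$ such that $|n_{k-1}|\leq N_0$ for all the basis elements which occur. Fix $y\in\fg$ and $q>0$, and put
$$Y:=y(q\delta_k-N\delta_{k-1}),\qquad N>2dN_0 .$$
By induction on $j$, we have in the enveloping algebra
$$YX_1\cdots X_j=\sum_{S\subset\{1,\dots,j\}}X_{S^c}\,Y_S .$$
Here $X_{S^c}$ is the ordered product of the $X_i$ with $i\notin S$, and $Y_S:=[\dots[Y,X_{i_1}],\dots,X_{i_r}]$ for $S=\{i_1<\dots<i_r\}$. These commutators have negative $t_{k-1}$-degree, so no central term arises. Thus the terms $X_{S^c}Y_S\,m$ of $Yv$ are of three kinds.
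\begin{enumerate}
\item[(i)] If $Y_S\in\fn_k^+$, the term is zero.
\item[(ii)] If $Y_S$ has $t_k$-degree $0$, the term is $X_{S^c}\otimes Y_Sm$. Its first factor has $t_{k-1}$-degree at least $-dN_0$.
\item[(iii)] If $Y_S\in\fn_k^-$, the term is $X_{S^c}Y_S\otimes m$. Its first factor has $t_{k-1}$-degree at most $-N+dN_0<-dN_0$.
\end{enumerate}
The algebra $U(\fn_k^-)$ is graded by the $t_{k-1}$-degree, and $Yv=0$. So the terms of kind (ii) add up to zero. They have order at most $d-1$, and only those with $j=d$ and $|S|=1$ contribute in order $d-1$. Therefore
$$\sum_a\ \sum_{\bn'\in\Z^{k-1}}[y,e_a](\bn'-N\delta_{k-1})\cdot\partial_{a,(\bn',-q)}\sigma=0\qquad\text{in }S^{d-1}(\fn_k^-)\otimes M,$$
where $\tg_{k-1}$ acts on the factor $M$ only. This holds for all large $N$. By Lemma \ref{lem:indep}, applied to a direct sum of copies of $M$, we get $\sum_a[y,e_a]\otimes\partial_{a,(\bn',-q)}\sigma=0$ for all $\bn'$. As $y$ and $q$ were arbitrary, this contradicts \eqref{eq:symbol}.
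\end{proof}

\begin{theorem}\label{thm:sub}
Under the hypotheses of Theorem \ref{thm:A}, any submodule $W$ of $\Ind^k_{k-1}(M)$ equals $\Ind^k_{k-1}(W\cap M)$. In particular, Theorem \ref{thm:A} holds. Moreover, $\Ind^k_{k-1}$ is fully faithful on the modules satisfying these hypotheses (with fixed values of the $c_i$).
\end{theorem}

\begin{proof}
Suppose that $W\neq0$. Take a nonzero $w\in W$ whose highest homogeneous component has the least possible degree. Since $\fn_k^+$ lowers degrees, $\fn_k^+w=0$. So $W\cap M\neq0$ by Proposition \ref{prop:sing}.

For any $W$, put $N:=W\cap M$. Then $W/\Ind^k_{k-1}(N)$ is a submodule of $\Ind^k_{k-1}(M/N)$ which meets $M/N$ trivially. By the previous paragraph, applied to $M/N$, it is zero. Also, $\Ind^k_{k-1}(N)\cap M=N$ for any submodule $N\subset M$, which gives the bijection. The last assertion follows from Frobenius reciprocity and Proposition \ref{prop:sing}.
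\end{proof}

We need some standard facts on the affine algebra $\tg_1$ (cf.\ \cite{KL}). For the moment, let $c_1$ act by $\kappa-h^\vee$ for any $\kappa\neq0$; Lusztig's value is $\kappa=-p$. Let $M(\lambda):=\Ind^1_0(V(\lambda))$ be the Weyl module. Let $M^\vee(\lambda)$ be the graded dual of $\Ind^1_0(V(\lambda)^*)$, on which $x(n)$ acts by the transpose of $-x(-n)$. Both modules have $V(\lambda)$ in degree $0$. Put $C_\lambda:=\langle\lambda,\lambda+2\rho\rangle$, where $\rho$ is half the sum of the positive roots. The Sugawara operator satisfies (cf.\ \cite[Lecture 10]{KRR})
\begin{equation}\label{eq:sug}
\frac12\sum_ae_a(0)e^a(0)+\sum_{r>0}\sum_ae_a(-r)e^a(r)=\kappa n+\frac12C_\lambda\qquad\text{on }M(\lambda)_n .
\end{equation}

\begin{lemma}\label{lem:affine}
{\rm(a)} If $\kappa\notin\mathbb Q$, then $M(\lambda)\simeq M^\vee(\lambda)$.

{\rm(b)} If $\kappa=-p$, then $M(\lambda)$ has a unique irreducible quotient $L(\lambda)$, and both $M(\lambda)$ and $M^\vee(\lambda)$ lie in $\sC_1$.

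{\rm(c)} Any object of $\sC_1$ is smooth, finitely presented over $U(\tg_1)$, and finitely generated over $U(\fn_1^-)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sug}, all the submodules of $M(\lambda)$ are graded, so there is a unique maximal one. The lowest degree $n$ of a nonzero subquotient contains some $V(\mu)$ killed by $\fn_1^+$. Then $C_\mu=C_\lambda+2\kappa n$ by \eqref{eq:sug}.

For $\kappa\notin\mathbb Q$ this forces $n=0$. So the natural map $M(\lambda)\to M^\vee(\lambda)$ is injective, and it is bijective by comparing graded dimensions. For $\kappa=-p$ it forces $n\leq C_\lambda/2p$. The homogeneous components being finite dimensional, $M(\lambda)$ has finite length, with composition factors of the form $L(\mu)$. Taking graded duals, the same holds for $M^\vee(\lambda)$.

For (c), recall that $\fg(1)$ generates $\fn_1^+$. Hence $M(\lambda)$ is finitely presented, and so is $L(\lambda)$ by (b). Further, $L(\lambda)$ is finitely generated over $U(\fn_1^-)$, and each of its vectors is killed by $\fg(1)^n$ for large $n$. These three properties pass to extensions. The last one implies smoothness, since $\fg(n)\subset\fg(1)^n$ in $U(\fn_1^+)$.
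\end{proof}

From now on, write $I:=\Ind^k_1$, with Lusztig's values of the $c_i$.

\begin{corollary}\label{cor:Q12}
Let $k\geq2$. Questions $Q_1$ and $Q_2$ have a positive answer, and
$$\sE^0_{\lambda,k}=I(M(\lambda)),\qquad\sE^{k'}_{\lambda,k}=I(L(\lambda))\quad(1\leq k'\leq k).$$
The functor $I$ is an equivalence of $\sC_1$ with a full subcategory of $\sC_k$ which is closed under subquotients. In particular, $[\sE^0_{\lambda,k}:\sE^k_{\mu,k}]=[M(\lambda):L(\mu)]$.
\end{corollary}

\begin{proof}
The scalars $-p^i-h^\vee$ are nonzero and induced modules are smooth. So Theorem \ref{thm:sub} applies at each step of $I$. Thus $I$ is exact and fully faithful on $\sC_1$, and it identifies the lattice of submodules of $M\in\sC_1$ with that of $I(M)$. By Lemma \ref{lem:affine}(b), $\sE^0_{\lambda,k}=I(M(\lambda))$ has the unique irreducible quotient $I(L(\lambda))$, and has finite length with composition factors $I(L(\mu))$. In the same way $\sE^{k'}_{\lambda,k'}=\Ind^{k'}_1(L(\lambda))$ for every $k'\geq1$, whence $\sE^{k'}_{\lambda,k}=I(L(\lambda))$.
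\end{proof}

\section{Question $Q_3$ for multi-loop algebras}

\begin{proposition}\label{prop:Q3}
Let $k\geq2$. The equality of Question $Q_3$ fails (for some $\lambda,\mu$) for each pair $(k',k)$ with $1\leq k'<k$. If it holds for the pair $(0,1)$, then it also fails for $(0,k)$.
\end{proposition}

\begin{proof}
Let $1\leq k'<k$. By Corollary \ref{cor:Q12}, the matrix $[\sE^{k'}_{\lambda,k}:\sE^k_{\mu,k}]$ is the identity. So it is enough to find $\lambda$ with $E^{k'}_\lambda\neq E^k_\lambda$.

The Weyl modules of a quantum group at a root of unity are not all irreducible. Choose $\eta\in X_+$ of least height such that $E^1_\eta\neq E^0_\eta$; clearly $\eta\neq0$. Put $\lambda:=p^{k'}\eta$. Since $\lambda^{(k')}=\eta$ and the $E^{k'}_\mu$ form a basis, \eqref{eq:rec} gives $E^{k'+1}_\lambda\neq E^{k'}_\lambda$. For $j>k'$, the weight $\lambda^{(j)}$ has smaller height than $\eta$, so \eqref{eq:rec} gives $E^{j+1}_\lambda=E^j_\lambda$. Hence $E^k_\lambda=E^{k'+1}_\lambda\neq E^{k'}_\lambda$.

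Finally, the multiplicities for $(0,k)$ and $(0,1)$ agree by Corollary \ref{cor:Q12}. If the equality held for both pairs, the bases $\{E^1_\lambda\}$ and $\{E^k_\lambda\}$ would coincide, which we have just excluded.
\end{proof}

For example, for $G=\operatorname{SL}_2$ we have $E^1_{p^2}=E^2_{p^2}+E^2_{p^2-2p}$, whereas $\sE^1_{p^2,2}$ is irreducible.

\section{Sugawara operator and primary fields}

This section concerns only $\tg_1$. Primary fields and the differential equation for their products are classical (cf.\ \cite{KZ,TK}). We derive what we need, because the Weyl modules for $\kappa=-p$ can be reducible.

\begin{definition}
Let $M$ and $N$ be smooth $\tg_1$-modules of the same level. A {\it primary field} from $M$ to $N$ is a linear map $\fg\otimes M\to N((z))$, written $x\otimes m\mapsto\Theta(x,z)m$, such that
\begin{equation}\label{eq:primary}
[y(r),\Theta(x,z)]=z^r\,\Theta([y,x],z)\qquad(x,y\in\fg,\ r\in\Z).
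\end{equation}
The primary fields from $M$ to $N$ form a vector space over $\C((z))$.
\end{definition}

\begin{lemma}\label{lem:exist}
Let $\kappa=-p$ and let $\phi:\fg\otimes V(\mu)\to V(\nu)$ be a $\fg$-module map. Let $\Delta:=\frac12(C-C_\nu)$, where $C$ is the Casimir operator of $\fg\otimes V(\mu)$.

{\rm(a)} There is a primary field $\Phi$ from $M(\mu)$ to $M^\vee(\nu)$ such that
$$\Phi(x,z)v=\sum_{n\geq0}\Phi_n(x\otimes v)z^n\qquad(v\in V(\mu)),$$
where $\Phi_n$ is a $\fg$-module map with values in degree $n$, and $\Phi_0=\phi$.

{\rm(b)} If the eigenvalues of $\Delta$ are nonnegative, the same holds with $M(\nu)$ in place of $M^\vee(\nu)$. In this case, for all $n\geq0$,
\begin{equation}\label{eq:phirec}
\Phi_n\circ(\kappa n-\Delta)=\sum_{r=1}^n\sum_ae_a(-r)\,\Phi_{n-r}\circ(\ad e^a\otimes1).
\end{equation}
\end{lemma}

\begin{proof}
A primary field from $M$ to $N$ is the same as a $\tg_1$-module map from $M$ to $\Hom(\fg,N((z)))$, where $t_1$ acts on the argument $\fg$ by evaluation at $z$. By Frobenius reciprocity, it suffices to construct $\fg$-module maps $\Phi_n$ such that
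\begin{equation}\label{eq:singular}
y(r)\,\Phi_n(x\otimes v)=\Phi_{n-r}([y,x]\otimes v)\qquad(r>0),
\end{equation}
where $\Phi_n:=0$ for $n<0$.

(a) Let $\kappa\neq0$ be arbitrary, and let $U_n\subset U(\fn_1^+)$ be the component of $t_1$-degree $n$. As Weyl modules are free over $U(\fn_1^-)$, the action of $U_n$ identifies $M^\vee(\nu)_n$ with $\Hom(U_n,V(\nu))$. Define $\Phi_n$ by
$$u\,\Phi_n(x\otimes v)=\phi(\bar ux\otimes v)\qquad(u\in U_n),$$
where $\bar u\in U(\fg)$ is the value of $u$ at $t_1=1$. This is $\fg$-equivariant, and \eqref{eq:singular} follows by applying $U_{n-r}$ to both sides.

(b) Regard $M(\nu)=U(\fn_1^-)\otimes V(\nu)$ as a fixed graded space, and let $\kappa$ vary. The action of $\fg\oplus\fn_1^-$ is constant, and that of $\fn_1^+$ is polynomial in $\kappa$. For $\kappa\notin\mathbb Q$, the maps $\Phi_n$ exist by (a) and Lemma \ref{lem:affine}(a). By \eqref{eq:sug} and \eqref{eq:singular}, they satisfy \eqref{eq:phirec}. For $n\geq1$ and $\kappa<0$, the operator $\kappa n-\Delta$ is invertible. So \eqref{eq:phirec} shows inductively that $\Phi_n$ is a rational function of $\kappa$ which is regular at $-p$. Equivariance, \eqref{eq:phirec} and \eqref{eq:singular} hold at $\kappa=-p$ by continuity.
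\end{proof}

We now fix $\kappa=-p$. Let $\pi:M^\vee(\mu')\to V(\mu')$ be the projection onto degree $0$. Since $\pi\circ y(-r)=0$ for $r>0$, any primary field $\Theta$ with target $M^\vee(\mu')$ satisfies
\begin{equation}\label{eq:top}
\pi\,\Theta(x,z)\,y(-r)m=-z^{-r}\,\pi\,\Theta([y,x],z)\,m\qquad(r>0).
\end{equation}

\begin{lemma}\label{lem:findim}
Let $M\in\sC_1$. As $\Theta$ runs over the primary fields from $M$ to $M^\vee(\mu')$, the maps $\pi\circ\Theta$ form a finite dimensional vector space over $\C((z))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:affine}(c), $M=U(\fn_1^-)M_0$ with $\dim M_0<\infty$. By \eqref{eq:top}, $\pi\circ\Theta$ is determined by its restriction, which lies in $\Hom(\fg\otimes M_0,V(\mu'))((z))$.
\end{proof}

\begin{proposition}\label{prop:irrational}
For any $\fg$ and $p$, there are weights $\mu,\nu,\mu'\in X_+$, primary fields $\Phi$ from $M(\mu)$ to $M(\nu)$ and $\Psi$ from $M(\nu)$ to $M^\vee(\mu')$, and elements $x,x'\in\fg$, $v\in V(\mu)$, $\varphi\in V(\mu')^*$ such that
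$$\varphi\,\pi\,\Psi(x',z)\,\Phi(x,w)\,v=\chi(w/z),$$
where $\chi(u)\in\C[[u]]$ is not a rational function.
\end{proposition}

\begin{proof}
Suppose that $V(\nu)$ is a constituent of $\fg\otimes V(\mu)$ with least Casimir eigenvalue, and that $V(\mu')$ is a constituent of $\fg\otimes V(\nu)$. The weights will be specified below. Take surjective $\fg$-module maps $\phi:\fg\otimes V(\mu)\to V(\nu)$ and $\psi:\fg\otimes V(\nu)\to V(\mu')$. Let $\Phi$ and $\Psi$ be the fields given by parts (b) and (a) of Lemma \ref{lem:exist}, respectively. By \eqref{eq:top}, $\pi\Psi(x',z)$ is homogeneous of degree $-n$ in $z$ on $M(\nu)_n$. Hence
$$\pi\,\Psi(x',z)\,\Phi(x,w)\,v=H(w/z)(x'\otimes x\otimes v),\qquad H(u)=\sum_{n\geq0}H_nu^n,$$
with coefficients in the finite dimensional space
$$\mathcal H:=\Hom_\fg\bigl(\fg\otimes\fg\otimes V(\mu),V(\mu')\bigr).$$
Here $H_0=\psi\circ(1\otimes\phi)\neq0$. We must show that $H$ is not rational.

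Let $C_{ij}$ be the Casimir operator of the $i$-th and $j$-th factors of $\fg\otimes\fg\otimes V(\mu)$. Put
$$\Omega:=\sum_a\ad e_a\otimes\ad e^a\otimes1=\tfrac12C_{12}-C_\theta,\qquad\Delta:=\tfrac12(C_{23}-C_\nu).$$
These operators act on $\mathcal H$ on the right. Applying $\pi\Psi(x',z)$ to \eqref{eq:phirec} and using \eqref{eq:top}, we get $H_n(\kappa n-\Delta)=-\sum_{r=1}^nH_{n-r}\,\Omega$. This is the Knizhnik--Zamolodchikov equation
\begin{equation}\label{eq:KZ}
-p\,u\,H'(u)=H(u)\Bigl(\Delta-\frac{u}{1-u}\,\Omega\Bigr).
\end{equation}
The Casimir operator of the triple product is $2\Omega+C_{13}+C_{23}-C_\mu$, and it acts on $\mathcal H$ by $C_{\mu'}$. Thus, on $\mathcal H$,
\begin{equation}\label{eq:infty}
\Omega+\Delta=\tfrac12\bigl(C_{\mu'}+C_\mu-C_\nu-C_{13}\bigr).
\end{equation}

Assume that $H$ is rational. By \eqref{eq:KZ}, its only possible finite pole is $u=1$. So $H(u)=(1-u)^eK(u)$ with $e\in\Z$ and $K$ a polynomial with $K(1)\neq0$. Put $d:=e+\deg K\geq e$. The leading terms of \eqref{eq:KZ} at $u=1$ and at $u=\infty$ show that $-pe$ is an eigenvalue of $\Omega$ and $-pd$ is an eigenvalue of $\Omega+\Delta$. Therefore:
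\begin{equation}\label{eq:crit}
\begin{gathered}
\text{on $\mathcal H$, there are eigenvalues $a$ of $\Omega$ and $b$ of $\Omega+\Delta$}\\
\text{such that $a,b\in p\Z$ and $b\leq a$.}
\end{gathered}
\end{equation}
We choose the weights so that \eqref{eq:crit} fails.

\vskip1ex
\underline{Case I}: $\fg\neq\mathfrak{sl}_2$. There is a simple root $\alpha$ with $\langle\theta,\alpha\rangle=1$, and $\theta-\alpha$ is a root. Take $\nu$ with all its coordinates large, and put
$$\mu:=\nu+\theta,\qquad\mu':=\nu-\theta+\alpha .$$
The constituents of $\fg\otimes V(\mu)$ are the $V(\mu+\beta)$, with $\beta$ a weight of $\fg$, and similarly for $\fg\otimes V(\nu)$. Moreover, $C_{\mu+\beta}$ is least for $\beta=-\theta$. So the assumptions at the start of the proof hold.

The only way to write $\mu-\mu'=2\theta-\alpha$ as a sum of two weights of $\fg$ is $\theta+(\theta-\alpha)$. Hence the eigenvalues of $C_{13}$ on $\mathcal H$ are among $C_{\nu+\alpha}$ and $C_\nu$. Now
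$$C_{\mu'}+C_\mu-C_\nu-C_{\nu+\alpha}=|\theta-\alpha|^2+|\theta|^2-|\alpha|^2=2 .$$
By \eqref{eq:infty}, either $b=1$ or $b=1+\frac12(C_{\nu+\alpha}-C_\nu)$. The first value is not in $p\Z$. The second exceeds $2$ for large $\nu$, while $a\leq\frac12C_{2\theta}-C_\theta=2$.

\vskip1ex
\underline{Case II}: $\fg=\mathfrak{sl}_2$. Take $\mu=\nu=\mu'=\omega$, the fundamental weight. We have $\fg\otimes V(\omega)=V(\omega)\oplus V(3\omega)$ and $C_{n\omega}=n(n+2)/2$, so the assumptions hold. Only the constituents $V(0)$ and $V(2\omega)$ of $\fg\otimes\fg$ contribute to $\mathcal H$, so $a\in\{-4,-2\}$. By \eqref{eq:infty}, $b\in\{0,-3\}$. If $a,b\in p\Z$, then $p=2$ and $b=0>a$.

\vskip1ex
In both cases \eqref{eq:crit} fails. So $H$, and hence one of its matrix coefficients $\chi$, is not rational.
\end{proof}

\section{Question $Q_4$ for multi-loop algebras}

Throughout this section $k\geq2$, and $x(n,b):=x\otimes t_1^nt_2^b$. All the groups $\Ext^1$ are Yoneda groups. Recall that pull-backs, push-outs and exact $\C$-linear functors induce linear maps on them.

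\begin{definition}
For $V\in\sC_k$, let $\Gamma(V)$ be the set of $v\in V$ such that, for each $b\geq0$, we have $\fg(n,b)v=0$ for all large $n$. The functor $\Gamma$ is left exact, and $\Gamma(V)$ is stable under all the $\fg(n,b)$ with $b\geq0$. The series
$$J_V(x,z):=\sum_{n\in\Z}x(n,1)\,z^{-n}$$
is a primary field from the $\tg_1$-module $\Gamma(V)$ to itself.
\end{definition}

Let $R:=\C[[z,w]][z^{-1},w^{-1}]$. It is the intersection of $\C((z))((w))$ and $\C((w))((z))$ in the space of formal series. Since $[x'(n,1),x(m,1)]$ depends only on $n+m$, we have $(z-w)[J_V(x',z),J_V(x,w)]=0$. Consequently,
\begin{equation}\label{eq:local}
(z-w)\,\tau\bigl(J_V(x',z)J_V(x,w)v\bigr)\in R\qquad\text{for all }v\in\Gamma(V),\ \tau\in\Gamma(V)^* .
\end{equation}

The first part of the next lemma is a variant of Kumar's theorem on commutators \cite[Theorem 1]{Ku}.

\begin{lemma}\label{lem:Gamma}
We have $\Gamma(I(M))=M$ for $M\in\sC_1$. For any $V\in\sC_k$, the $\tg_1$-module $\Gamma(V)$ lies in $\sC_1$.
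\end{lemma}

\begin{proof}
Clearly $M\subset\Gamma(I(M))$. We have $I(M)=U(\fm)\otimes M$, where $\fm:=\fn_2^-\oplus\dots\oplus\fn_k^-$ is a subalgebra normalized by $\tg_1$. Let $0\neq v\in\Gamma(I(M))$ have order $d$ and symbol $\sigma$. For large $N$, the element $y(N,0)$ kills $v$ as well as the finitely many vectors of $M$ occurring in $v$. The part of order $d$ of $y(N,0)v=0$ is
$$\sum_{a,\bn}[y,e_a](\bn+N\delta_1)\cdot\partial_{a,\bn}\sigma=0\qquad\text{in }S^d(\fm)\otimes M .$$
For large $N$, the variables in these spaces $\fg(\bn+N\delta_1)$ do not occur in $\sigma$. So $\sum_a[y,e_a]\otimes\partial_{a,\bn}\sigma=0$ for all $y$ and $\bn$, and $d=0$ by \eqref{eq:symbol}.

The irreducible objects of $\sC_k$ are the $I(L(\lambda))$. So the second assertion follows from the first by left exactness and induction on the length.
\end{proof}

The functor $\Gamma$ need not be exact. The following lemma allows us to get around this.

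\begin{lemma}\label{lem:tame}
Let $V,V'\in\sC_k$. There is a subspace of $\Ext^1(V,V')$, of at most countable codimension, with the following property. For any extension $0\to V'\to W\to V\to0$ in this subspace, the map $\Gamma(W)\to\Gamma(V)$ has a $\tg_1$-linear section.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:Gamma} and \ref{lem:affine}(c), $\Gamma(V)$ has a finite presentation over $U(\tg_1)$, with generators $v_1,\dots,v_m$. Choose $N\geq1$ such that $\fg(N,1)$, and $\fg(n,0)$ for all $n\geq N$, kill every $v_j$. Adjoin the relations $e_a(N,1)v_j=0$ to the presentation. We get a finite list
$$\sum_ju_{ij}v_j=0\qquad(1\leq i\leq m',\ u_{ij}\in U(\tg_k)).$$
Given an extension $W$, lift the $v_j$ to $\tilde v_j\in W$. Let $o(W)$ be the class of $(\sum_ju_{ij}\tilde v_j)_i$ in the cokernel of the map $(u_{ij}):(V')^m\to(V')^{m'}$. It is independent of the lifts and linear in the class of the extension. Since $V'$ is finitely generated, it has countable dimension. So the kernel of $o$ has at most countable codimension.

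If $o(W)=0$, we may choose lifts which satisfy all the relations. Then $v_j\mapsto\tilde v_j$ extends to a $\tg_1$-module map $s:\Gamma(V)\to W$ lifting the inclusion of $\Gamma(V)$ in $V$. Each $\tilde v_j$ is killed by $\fg(N,1)$ and by $\fg(n,0)$ for $n\geq N$. Since $\fg(n,b)=[\fg(n-N,b-1),\fg(N,1)]$, it is killed by $\fg(n,b)$ for all $n\geq(b+1)N$. Thus $s$ takes values in $\Gamma(W)$.
\end{proof}

\begin{definition}
Let $\Theta$ be a primary field from $M$ to $N$, where $M,N\in\sC_1$. Extend the $\tg_1$-module $N\oplus M$ to $\tg_2^+$ as follows. The series $\sum_nx(n,1)z^{-n}$ acts by $\Theta(x,z)$ on $M$ and by zero on $N$, and $\fg(n,b)$ acts by zero for $b\geq2$. This is a module by \eqref{eq:primary}, because the product of any two operators $x(n,1)$ is zero. Put
$$Z(\Theta):=\Ind^k_2\bigl(U(\tg_2)\otimes_{U(\tg_2^+)}(N\oplus M)\bigr).$$
We obtain an exact sequence
$$0\to I(N)\to Z(\Theta)\to I(M)\to0,$$
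whose class is $\C$-linear in $\Theta$. By Corollary \ref{cor:Q12}, it lies in $\sC_k$. By Lemma \ref{lem:Gamma} and left exactness, $\Gamma(Z(\Theta))=N\oplus M$. The field $J_{Z(\Theta)}$ is $\Theta$ on $M$ and zero on $N$.
\end{definition}

Rigidity enters only through the next lemma. Pulling back along the coevaluation is a standard device in the theory of tensor categories (cf.\ \cite[\S7]{D}).

\begin{lemma}\label{lem:rigid}
Let $V_1,V_2,V_3$ be objects of a $\C$-linear abelian category with a rigid monoidal structure. There is an object $V'$ with the following properties.

{\rm(a)} Each extension $\gamma:0\to V_3\to F\xrightarrow{q}V_2\to0$ determines an extension $0\to V'\to P\xrightarrow{\epsilon}V_1\to0$, whose class is linear in that of $\gamma$.

{\rm(b)} For fixed $\gamma$, each extension $\xi:0\to V_2\to Z\to V_1\to0$ fits into a commutative diagram with exact rows
$$\begin{CD}
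0@>>>F@>>>W@>>>P@>>>0\\
@.@V{q}VV@V{h}VV@V{\epsilon}VV@.\\
0@>>>V_2@>>>Z@>>>V_1@>>>0,
\end{CD}$$
in which the class of the upper row is linear in that of $\xi$.
\end{lemma}

\begin{proof}
By rigidity, $\otimes$ is exact in each variable \cite[Proposition 4.2.1]{EGNO}. Let $V_2^*$ be the dual of $V_2$, with maps $\operatorname{coev}:\mathbf1\to V_2\otimes V_2^*$ and $\operatorname{ev}:V_2^*\otimes V_2\to\mathbf1$. Pull back $\gamma\otimes V_2^*$ along $\operatorname{coev}$ to get
$$0\to V_3\otimes V_2^*\to Q\xrightarrow{\epsilon_0}\mathbf1\to0 .$$
Tensoring with $V_1$ gives (a), with $V':=V_3\otimes V_2^*\otimes V_1$, $P:=Q\otimes V_1$ and $\epsilon:=\epsilon_0\otimes1$.

Let $j$ be the composite $Q\otimes V_2\to F\otimes V_2^*\otimes V_2\xrightarrow{1\otimes\operatorname{ev}}F$. Since $(1\otimes\operatorname{ev})(\operatorname{coev}\otimes1)=1$, we have $qj=\epsilon_0\otimes1_{V_2}$. Define the upper row in (b) as the push-out of $Q\otimes\xi$ along $j$. The maps $\epsilon_0\otimes1_Z:Q\otimes Z\to Z$ and $F\xrightarrow{q}V_2\to Z$ agree on $Q\otimes V_2$, and so they define $h$.
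\end{proof}

\begin{theorem}\label{thm:Q4}
For $k\geq2$, the category $\sC_k$ has no rigid monoidal structure.
\end{theorem}

\begin{proof}
Assume that it has one. Take $\Phi,\Psi,x,x',v,\varphi,\chi$ as in Proposition \ref{prop:irrational}. Put
$$M_1:=M(\mu),\qquad M_2:=M(\nu),\qquad M_3:=M^\vee(\mu'),\qquad V_i:=I(M_i).$$
We apply Lemma \ref{lem:rigid} to $F=Z(g\Psi)$ and $Z=Z(f\Phi)$, where $f,g\in\C[[z]]$.

\vskip1ex
\underline{Step I}: {\it Choice of $g$ and $f$.} The class of $P$ in $\Ext^1(V_1,V')$ is linear in $g$, and $\C[[z]]$ has uncountable dimension. By Lemma \ref{lem:tame}, we can fix $g\neq0$ such that $\epsilon:\Gamma(P)\to\Gamma(V_1)=M_1$ is surjective. This fixes $F$ and $P$. Fix also $\tilde v\in\Gamma(P)$ with $\epsilon(\tilde v)=v$.

The class of $W$ in $\Ext^1(P,F)$ is linear in $f$. By Lemma \ref{lem:tame} again, there is an infinite dimensional subspace $\mathcal F\subset\C[[z]]$ such that, for $f\in\mathcal F$, the map $\Gamma(W)\to\Gamma(P)$ has a $\tg_1$-linear section $s$.

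\vskip1ex
\underline{Step II}: {\it A relation for each $f\in\mathcal F$.} As $\tg_1$-modules,
$$\Gamma(W)=M_3\oplus M_2\oplus s(\Gamma(P)),\qquad\Gamma(Z)=M_2\oplus M_1,$$
where $M_3\oplus M_2=\Gamma(F)$. The map $h$ kills $M_3$ and is the identity on $M_2$. The $M_1$-component of $hs$ is $\epsilon$. Subtracting from $s$ the $M_2$-component of $hs$, we may assume that $hs=(0,\epsilon)$.

For $m\in\Gamma(P)$, write
$$J_W(x,z)s(m)=\Theta_f(x,z)m+\Theta'_f(x,z)m+s\bigl(J_P(x,z)m\bigr),$$
where $\Theta_f$ and $\Theta_f'$ are primary fields from $\Gamma(P)$ to $M_3$ and $M_2$, respectively. Applying $h$ and taking the $M_2$-component, we get $\Theta_f'(x,z)=f(z)\Phi(x,z)\circ\epsilon$. Further, $J_W$ is zero on $M_3$ and equals $g\Psi$ on $M_2$. Hence the $M_3$-component of $J_W(x',z)J_W(x,w)s(\tilde v)$ is
$$g(z)f(w)\,\Psi(x',z)\Phi(x,w)v+\Theta_f(x',z)J_P(x,w)\tilde v .$$
Apply $\varphi\pi$ and use \eqref{eq:local}. In the field $\C((z))((w))$, this gives
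\begin{equation}\label{eq:relation}
(z-w)\bigl(g(z)f(w)\chi(w/z)+T_f\bigr)\in R,\qquad T_f:=\varphi\,\pi\,\Theta_f(x',z)J_P(x,w)\tilde v .
\end{equation}

\vskip1ex
\underline{Step III}: {\it The contradiction.} The series $J_P(x,w)\tilde v$ does not depend on $f$. By Lemmas \ref{lem:Gamma} and \ref{lem:findim}, all the $T_f$ lie in one $\C((z))$-subspace of finite dimension, say $r$. Choose $f_0,\dots,f_r\in\mathcal F$ linearly independent over $\C$. There are $a_i\in\C((z))$, not all zero, with $\sum_ia_iT_{f_i}=0$. Since $R$ is a ring containing $\C((z))$, \eqref{eq:relation} gives
$$K(z,w)\,\chi(w/z)\in R,\qquad\text{where }K(z,w):=(z-w)\,g(z)\sum_ia_i(z)f_i(w).$$
Here $K\in R$, and $K\neq0$ because the $f_i$ are linearly independent.

Decompose formal series by the total degree in $z$ and $w$. Each homogeneous component of an element of $R$ is a Laurent polynomial. Take a nonzero component $K_n$ of $K$. As $\chi(w/z)$ is homogeneous of degree $0$, the component of degree $n$ of $K\chi(w/z)$ is $K_n\chi(w/z)$. Thus $K_n(1,u)\chi(u)$ is a Laurent polynomial in $u$, and $\chi$ is rational. This contradicts Proposition \ref{prop:irrational}, and proves Theorem \ref{thm:B}.
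\end{proof}

\begin{remark}
(a) The proof applies to any full subcategory of $\sC_k$ which is closed under finite direct sums and subquotients and contains the modules $Z(\Theta)$. These modules are smooth. So adding smoothness to the definition of $\sC_k$ does not change the answer to $Q_4$.

(b) By Corollary \ref{cor:Q12}, the smaller subcategory $I(\sC_1)$ contains all the $\sE^{k'}_{\lambda,k}$ and is equivalent to $\sC_1$. It is therefore rigid and braided whenever $\sC_1$ is, in particular in the cases covered by \cite{KL}.

(c) Rigidity would provide a duality on $\sC_k$. We do not know whether $\sC_k$ has a contravariant self-equivalence of some other origin.
\end{remark}

\end{document}
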